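\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A Hahn--Banach proof of the general\\
Br\'ezis--Browder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Borwein, Wang and Yao proved that a closed monotone linear relation
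on a Banach space has a monotone adjoint exactly when it is maximally monotone
of any one of the types (D), (NI) and (FP). We give a short proof of all these
equivalences that uses only the extension and separation forms of the
Hahn--Banach theorem. It is valid in every real normed space.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47A06, 47H05; Secondary 46A22.

\noindent{\bfseries Keywords:}
Adjoint, Br\'ezis--Browder Theorem, Hahn--Banach theorem, linear relation,
maximal monotonicity, type (D), type (FP), type (NI).

\section{Introduction}

In what follows,
\[
\text{$X$ is a real normed space, complete or not,}
\]
with dual $X^*$ and bidual $X^{**}$. We regard $X$ as a subspace of $X^{**}$
and write $\scal{\cdot}{\cdot}$ for the pairing of $X^{**}$ with $X^*$.

An operator $A\colon X\To X^*$ is determined by its graph
$\gra A\subseteq X\times X^*$, whose projection to $X^*$ is the range $\ran A$.
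A point $(x^{**},x^*)\in X^{**}\times X^*$ is \emph{monotonically related} to a
set $S\subseteq X^{**}\times X^*$ if
\[
\scal{x^{**}-y^{**}}{x^*-y^*}\geq0,\quad\forall(y^{**},y^*)\in S.
\]
An operator is \emph{monotone} if each point of its graph is monotonically
related to that graph. A monotone $A\colon X\To X^*$ is
\emph{maximally monotone} if $\gra A$ contains every point of $X\times X^*$
that is monotonically related to it. When $\gra A$ is a linear subspace, $A$ is
called a \emph{linear relation}, and its \emph{adjoint}
$A^*\colon X^{**}\To X^*$ is given by
\[
\gra A^*=\menge{(x^{**},x^*)\in X^{**}\times X^*}
{\scal{x^{**}}{y^*}=\scal{y}{x^*},\ \forall (y,y^*)\in\gra A}.
\]

\begin{definition}
A maximally monotone operator $A\colon X\To X^*$ is said to be
\begin{enumerate}
\item \emph{of type (D)} (Gossez \cite{Gossez}) if each point of
$X^{**}\times X^*$ that is monotonically related to $\gra A$ is the
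weak$^*\times$norm limit of a bounded net in $\gra A$;
\item \emph{of type (NI)} (Simons \cite{SiNI}) if
\[
\inf_{(y,y^*)\in\gra A}\scal{x^{**}-y}{x^*-y^*}\leq0,
\quad\forall(x^{**},x^*)\in X^{**}\times X^*;
\]
\item \emph{of type (FP)} (Fitzpatrick and Phelps \cite{FP}) if, for each open
convex set $V\subseteq X^*$ that meets $\ran A$, every point of $X\times V$
that is monotonically related to $(\gra A)\cap(X\times V)$ lies in $\gra A$.
\end{enumerate}
\end{definition}

For reflexive $X$, Br\'ezis and Browder \cite[Theorem~2]{BrBr} showed that a
monotone linear relation with closed graph is maximally monotone precisely when
its adjoint is monotone. Our subject is the following extension, which
Bauschke, Borwein, Wang and Yao \cite[Theorem~4.1]{BBWY} obtained for all
Banach spaces.

\begin{theorem}[General Br\'ezis--Browder Theorem]\label{t:main}
For a monotone linear relation $A\colon X\To X^*$ with closed graph, these four
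conditions are equivalent:
\begin{enumerate}
\item $A$ is maximally monotone and of type (D);
\item $A$ is maximally monotone and of type (NI);
\item $A$ is maximally monotone and of type (FP);
\item the adjoint $A^*$ is monotone.
\end{enumerate}
\end{theorem}

The proof in \cite{BBWY} derives maximality from (iv) and then applies
\cite[Theorem~3.1]{BBWY1}, where maximality is assumed. Both steps use a
Br\o ndsted--Rockafellar theorem and a sum formula of Rockafellar. The second
also relies on two theorems about arbitrary maximally monotone operators:
type (NI) implies type (D), by Marques Alves and Svaiter
\cite[Theorem~4.4]{MarSva}, and type (D) implies type (FP), by Simons
\cite[Theorem~17]{SiFive}.

Simons simplified the proof of (ii)$\Leftrightarrow$(iv) in \cite{SiLin}, and
again in \cite{SiPol}, which is the work closest to ours. These proofs retain
the Br\o ndsted--Rockafellar theorem and the sum formula, and one still has to
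appeal to the general theory to add (i) and (iii). His later treatments
\cite{SiDen,SiFace} are part of the theory of quasidense sets. In
\cite{SiFace}, type (D) is reached through a formula for the biconjugate of a
maximum of convex functions, and type (FP) is left to earlier papers.

Here we prove the whole cycle
(iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)
from the Hahn--Banach theorem. No variational principle, subdifferential or
conjugate function is needed, and no theorem on monotone operators is assumed.
The savings come from three observations.
\begin{itemize}
\item The pairing is quadratic, so an approximate minimizer of its
penalization is already approximately stationary. This gives the (NI)
inequality.
\item That inequality places every monotonically related point in the double
annihilator of the graph. Maximality and type (D) both follow by separation.
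\item Type (FP) follows from type (NI) with one Lagrange multiplier, and
testing it on one half-space gives back (iv).
\end{itemize}

Section~\ref{s:aux} states the Hahn--Banach theorem in the forms we use.
Section~\ref{s:key} proves (iv)$\Rightarrow$(i), and Section~\ref{s:main}
closes the cycle.

We end this introduction with some notation, adapted from Simons \cite{SiLin}.
Put $Z:=X^{**}\times X^*$, so that $X\times X^*\subseteq Z$. For
$z=(z^{**},z^*)$ and $w=(w^{**},w^*)$ in $Z$, set
\begin{gather*}
\|z\|:=\sqrt{\|z^{**}\|^2+\|z^*\|^2},\qquad q(z):=\scal{z^{**}}{z^*},\\
[z,w]:=\scal{z^{**}}{w^*}+\scal{w^{**}}{z^*}.
\end{gather*}
The form $[\cdot,\cdot]$ is symmetric and bilinear, and
\begin{equation}\label{e:q}
q(z\pm w)=q(z)\pm[z,w]+q(w),\quad
|[z,w]|\leq\|z\|\,\|w\|,\quad |q(z)|\leq\tfrac12\|z\|^2.
\end{equation}
For a linear relation $A\colon X\To X^*$ we always write
\[
G:=\gra A,\qquad G^\perp:=\menge{w\in Z}{[a,w]=0,\ \forall a\in G}.
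\]
Since $G$ is a subspace, $A$ is monotone if and only if $q\geq0$ on $G$.
Likewise, since $\gra A^*=\menge{(-w^{**},w^*)}{(w^{**},w^*)\in G^\perp}$,
\begin{equation}\label{e:adj}
A^*\text{ is monotone}\quad\Leftrightarrow\quad q\leq0\text{ on }G^\perp.
\end{equation}

\section{Prerequisites}\label{s:aux}

The map $u\mapsto[\cdot,u]$ is a linear isometry of $Z$ onto the dual of
$X\times X^*$. Moreover, let $\tau$ be the weak$^*\times$norm topology on $Z$.
It is locally convex, and every $\tau$-continuous linear functional on $Z$ has
the form $[\cdot,u]$ with $u\in Z$, because the weak$^*$ continuous linear
functionals on $X^{**}$ are the elements of $X^*$ (see \cite[\S3.14]{Rudin}).

\begin{fact}[Extension]\label{f:ext}
\emph{(See \cite[Theorem~3.3]{Rudin}.)}
A bounded linear functional on a subspace of a normed space extends to the
whole space with the same norm.
\end{fact}

We shall apply this to the restriction of $[\cdot,u]$ to
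$G\subseteq X\times X^*$, whose norm is
$p(u):=\sup\menge{[a,u]}{a\in G,\ \|a\|\leq1}$. It then reads:
\begin{equation}\label{e:HB}
\text{for each $u\in Z$ there is $e\in Z$ with $\|e\|=p(u)$ and
$u-e\in G^\perp$.}
\end{equation}

\begin{fact}[Separation]\label{f:sep}
\emph{(See \cite[Theorem~3.4]{Rudin}.)}
Let $C$ be a nonempty convex subset of a real locally convex space $E$.
\begin{enumerate}
\item If $z\in E$ lies outside the closure of $C$, then some continuous linear
functional $\ell$ satisfies $\ell(z)>\sup\ell(C)$.
\item If $U\subseteq E$ is nonempty, open, convex and disjoint from $C$, then
some continuous linear functional $\ell$ satisfies $\ell(u)<\ell(c)$ for all
$u\in U$ and $c\in C$.
\end{enumerate}
\end{fact}

\section{Two key results}\label{s:key}

The idea of penalizing $q$ by a small multiple of the norm, used in the next
proof, is due to Simons \cite[Lemma~5.5]{SiPol}. He passes to a point at which
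the penalized function has a small subgradient. We work directly with an
arbitrary approximate minimizer.

\begin{proposition}\label{p:NI}
If $A\colon X\To X^*$ is a linear relation with monotone adjoint, then
\[
\inf_{a\in G}q(z-a)\leq0,\quad\forall z\in Z.
\]
\end{proposition}

\begin{proof}
Fix $z\in Z$ and let $\mu$ be the infimum of $q$ on $z-G$. We may assume that
$\mu>-\infty$. For each $\eps>0$, the function $q+\eps\|\cdot\|$ is then bounded
below on $z-G$, so we can choose $b_\eps\in z-G$ with
\begin{equation}\label{e:min}
q(b_\eps)+\eps\|b_\eps\|\leq q(c)+\eps\|c\|+\tfrac12\eps^2,
\quad\forall c\in z-G.
\end{equation}
As $q(b_\eps)\geq\mu$, this gives
$\limsup_{\eps\downarrow0}\eps\|b_\eps\|\leq q(c)-\mu$ for every $c\in z-G$.
Taking the infimum over $c$, we find that
\begin{equation}\label{e:small}
\eps\|b_\eps\|\to0\quad\text{as }\eps\downarrow0.
\end{equation}
Next let $a\in G$ with $\|a\|\leq\eps$, and put $c=b_\eps-a$ in \eqref{e:min}.
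By \eqref{e:q} and the triangle inequality,
\[
[a,b_\eps]\leq q(a)+\eps\|a\|+\tfrac12\eps^2\leq2\eps^2.
\]
Thus $p(b_\eps)\leq2\eps$, and \eqref{e:HB} provides $e_\eps\in Z$ with
$\|e_\eps\|\leq2\eps$ and $b_\eps-e_\eps\in G^\perp$. By \eqref{e:adj},
$q(b_\eps-e_\eps)\leq0$. Hence, by \eqref{e:q},
\[
\mu\leq q(b_\eps)=q(b_\eps-e_\eps)+[b_\eps,e_\eps]-q(e_\eps)
\leq2\eps\|b_\eps\|+2\eps^2.
\]
The right side tends to $0$ by \eqref{e:small}, so $\mu\leq0$.
\end{proof}

\begin{proposition}\label{p:D}
A monotone linear relation $A\colon X\To X^*$ with closed graph and monotone
adjoint is maximally monotone and of type (D).
\end{proposition}

\begin{proof}
Let $z\in Z$ be monotonically related to $G$. For $w\in G^\perp$, $t\in\RR$
and $a\in G$,
\[
q(z+tw-a)=q(z-a)+t[z,w]+t^2q(w)\geq t[z,w]+t^2q(w).
\]
Proposition~\ref{p:NI}, applied at $z+tw$, shows that $t[z,w]+t^2q(w)\leq0$
for all $t\in\RR$. The coefficient of $t$ must therefore vanish:
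\begin{equation}\label{e:perp}
[z,w]=0,\quad\forall w\in G^\perp.
\end{equation}

If $z$ belonged to $(X\times X^*)\smallsetminus G$, then Fact~\ref{f:sep}(i),
applied to the closed subspace $G$ of $X\times X^*$, would give $w\in G^\perp$
with $[z,w]>0$, contrary to \eqref{e:perp}. So $A$ is maximally monotone.

For type (D), it is enough to show that $z$ lies in the $\tau$-closure of the
bounded convex set $C:=\menge{a\in G}{\|a\|\leq\|z\|}$. If it does not,
Fact~\ref{f:sep}(i) in $(Z,\tau)$ yields $u\in Z$ with
\[
[z,u]>\sup_{a\in C}\,[a,u]=\|z\|\,p(u).
\]
Take $e$ as in \eqref{e:HB}. Then \eqref{e:perp} gives
$[z,u]=[z,e]\leq\|z\|\,p(u)$, a contradiction.
\end{proof}

\section{Proof of the general Br\'ezis--Browder theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
``(iv)$\Rightarrow$(i)'': This is Proposition~\ref{p:D}.

\smallskip
``(i)$\Rightarrow$(ii)'': Suppose that $\mu:=\inf_{a\in G}q(z-a)>0$ for some
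$z=(x^{**},x^*)\in Z$. By (i), $z$ is the $\tau$-limit of a bounded net
$(y_\alpha,y^*_\alpha)$ in $G$. Then
\[
0<\mu\leq\|x^{**}-y_\alpha\|\,\|x^*-y_\alpha^*\|\to0,
\]
which is impossible.

\smallskip
``(ii)$\Rightarrow$(iii)'': Let $V\subseteq X^*$ be an open convex set that
meets $\ran A$, and let $z=(x,x^*)\in X\times V$ be monotonically related to
$G\cap(X\times V)$. The function $f\colon G\to\RR\colon a\mapsto q(z-a)$ is
convex, since for $a,b\in G$ and $0\leq t\leq1$,
\[
tf(a)+(1-t)f(b)-f\big(ta+(1-t)b\big)=t(1-t)\,q(a-b)\geq0.
\]
Hence the set
\[
K:=\menge{(y^*,r)\in X^*\times\RR}
{(y,y^*)\in G\text{ and }r\geq f(y,y^*)\text{ for some }y\in X},
\]
a linear image of the epigraph of $f$, is nonempty and convex. By the
assumption on $z$, it is disjoint from $V\times\left]-\infty,0\right[$.
Fact~\ref{f:sep}(ii) gives $(u^{**},\lambda)\in X^{**}\times\RR$ such that
\[
\scal{u^{**}}{v^*}+\lambda s<\scal{u^{**}}{y^*}+\lambda q(z-a)
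\]
whenever $v^*\in V$, $s<0$ and $a=(y,y^*)\in G$. As $V$ meets $\ran A$, we can
take $v^*=y^*\in V$. In that case $s<0\leq q(z-a)$, so $\lambda>0$.
Rescale so that $\lambda=1$, let $s\uparrow0$, and subtract
$\scal{u^{**}}{x^*}$. For all $v^*\in V$ and $a=(y,y^*)\in G$ we obtain
\begin{equation}\label{e:mult}
\scal{u^{**}}{v^*-x^*}\leq q(z-a)+\scal{u^{**}}{y^*-x^*}
=q\big((x-u^{**},x^*)-a\big).
\end{equation}
Since $A$ is of type (NI), the infimum of the right side over $a\in G$ is at
most $0$. So $u^{**}$ is nonpositive on $V-x^*$, which is a neighbourhood of
$0$, and hence $u^{**}=0$. Now \eqref{e:mult} says that $z$ is monotonically
related to all of $G$. By maximality, $z\in G$.

\smallskip
``(iii)$\Rightarrow$(iv)'': Suppose that $A^*$ is not monotone. By
\eqref{e:adj}, there is $w=(w^{**},w^*)\in G^\perp$ with $\delta:=q(w)>0$.
Then $w^*\neq0$, so we can pick $x\in X$ with $\scal{x}{w^*}=\delta$. Set
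\[
z:=(x,w^*),\qquad V:=\menge{v^*\in X^*}{\scal{x-w^{**}}{v^*}<\delta}.
\]
The open convex set $V$ contains $0\in\ran A$. It also contains $w^*$, because
$\scal{x-w^{**}}{w^*}=0$. For every $a=(y,y^*)\in G\cap(X\times V)$ we have
$\scal{y}{w^*}=-\scal{w^{**}}{y^*}$ and $q(a)\geq0$, and therefore
\begin{equation}\label{e:half}
q(z-a)=\delta-\scal{x-w^{**}}{y^*}+q(a)>0.
\end{equation}
Since $A$ is of type (FP), it follows that $z\in G\cap(X\times V)$. Taking
$a=z$ in \eqref{e:half} gives $0>0$, a contradiction.
\end{proof}

\begin{remark}
Besides the penalty term in Proposition~\ref{p:NI}, several steps have
antecedents.
\begin{enumerate}
\item The last paragraph of the proof of Proposition~\ref{p:D} adapts the usual
separation proof of Goldstine's theorem.
\item The argument for (i)$\Rightarrow$(ii) is the standard one. That
implication is due to Simons \cite[Lemma~15]{SiNI}.
\item In (ii)$\Rightarrow$(iii), the convexity of $f$ is an observation of
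Simons \cite[Lemma~19.7]{SiBook}, and $u^{**}$ is obtained by the classical
construction of a Lagrange multiplier under Slater's condition.
\item The earlier proof of (iii)$\Rightarrow$(iv) in
\cite[Theorem~3.1]{BBWY1}, modelled on \cite[Theorem~4.1]{BB}, also tests type
(FP) on sets built from a point of $\gra A^*$. It uses shrinking neighbourhoods
of a segment, conjugate functions and two lemmas on $A^*0$. The identity in
\eqref{e:half} replaces all of these.
\end{enumerate}
\end{remark}

The reflexive theorem of \cite{BrBr} is now immediate.

\begin{corollary}[Br\'ezis and Browder]
On a reflexive space $X$, a monotone linear relation $A$ with closed graph is
maximally monotone exactly when $A^*$ is monotone.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, we need only check that a maximally monotone $A$ is
of type (NI). Here $Z=X\times X^*$. If $\inf_{a\in G}q(z-a)>0$ for some
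$z\in Z$, then $z\in G$ by maximality, and the choice $a=z$ gives a
contradiction.
\end{proof}

\end{document}
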